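# Comparison results for a parabolic problem with superlinear gradient growth and $L^1$ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem
$$u_t-\Delta u+H(t,x,\nabla u)=f\quad\text{in }(0,T)\times\mathbb T^N,\qquad u(0)=u_0,$$
where $H$ is coercive and grows like $|\nabla u|^q$. For every $1<q<2$ and for $L^1$ data, we prove the comparison principle between distributional sub- and supersolutions, provided the data and the supersolution are bounded from below. No power of the solutions has to lie in the energy space, and $H$ need not be convex. The proof rests on a Calderón–Zygmund estimate for Fokker–Planck equations in which the solution $m$ is itself the weight: if the drift belongs to $L^p(m)$ for some $1<p<\infty$, then so does $\nabla m/m$.

## 1. Introduction

This paper concerns uniqueness and comparison for unbounded solutions of viscous Hamilton–Jacobi equations with merely integrable data. The model problem is
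$$\begin{cases}u_t-\Delta u+|\nabla u|^q=f&\text{in }Q_T=(0,T)\times\mathbb T^N,\\ u(0,x)=u_0(x)&\text{in }\mathbb T^N,\end{cases}\tag{1.1}$$
where $\mathbb T^N$ is the flat torus and $1<q<2$.

Leonori and Magliocca [LM] studied the Cauchy–Dirichlet problem for a wide class of equations of this type, following the stationary theory of Barles and Porretta [BaP]. For $L^1$ data they prove comparison when $q<\frac{N+2}{N+1}$. Above this threshold they need more integrable data, such as $f\in L^{(N+2)/q'}(Q_T)$, and they work in the class
$$u\in C([0,T];L^\sigma),\qquad (1+|u|)^{\frac\sigma2-1}u\in L^2(0,T;H^1),\qquad \sigma=\frac{N(q-1)}{2-q}.\tag{1.2}$$
Existence in this class is proved in [Ma], and maximal regularity at the same level of integrability in [CG]. An example based on [BSW] shows that some restriction on the solutions is necessary.

That example is unbounded from below, in the sign convention of (1.1). For data bounded from below the gradient term is absorbing, and solutions exist for all $L^1$ data and all $q$ (see [BG, P1] for this kind of result). They have no reason to satisfy (1.2). For $f=0$ such solutions are studied in [BSW, BVD]. For general $f\in L^1$ and $q\ge\frac{N+2}{N+1}$, their uniqueness has, to our knowledge, remained open.

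We prove that they are unique. Comparison holds in $L^1$ for every $1<q<2$, under a one-sided bound on the supersolution and no growth restriction on the subsolution.

The convexity argument of [BaP, LM] does not give this on its own. It turns the difference of two solutions into a subsolution of the equation with the opposite sign, for which uniqueness fails in $L^1$. We argue instead by duality with a Fokker–Planck equation, as Porretta [P2] did for mean field games. One then has to pair an unbounded subsolution $u$ with an unbounded density $m$. Truncating $u$ produces $|\nabla u|^2$, which cannot be absorbed when $q<2$. Truncating $m$ removes mass, and the error is proportional to $u$. We truncate $m$ and compensate for the loss by a Doob transform. The cost of this correction is controlled by an estimate whose stationary form is
$$\Delta m+\operatorname{div}(mb)=0\ \text{ in }\mathbb R^N\quad\Longrightarrow\quad\int\Big|\frac{\nabla m}{m}\Big|^pm\le C(N,p)\int|b|^pm .\tag{1.3}$$

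Inequality (1.3) is our second main result. For $p=2$ it is the classical estimate of Bogachev and Röckner [BR], whose parabolic version is tied to Föllmer's work on time reversal [F]. The question of other exponents is discussed in [BKRS, BPS]. The answer is negative for $p=1$ [BPS], and we know of no earlier answer for any other $p\neq2$. Related Sobolev estimates are in [MPR, CG]. Weighted Calderón–Zygmund theory does not apply directly, because nothing forces $m^{1-p}$ to be a Muckenhoupt weight. We prove (1.3) and its parabolic form for all $1<p<\infty$.

The decay argument for level sets is in the spirit of Caffarelli and Peral [CP]. The last step of the comparison proof adapts Krasnosel'skii's iteration for concave operators [K].

Section 2 contains the statements and Section 3 some tools. The estimate for the Fokker–Planck equation is proved in Section 4, and the comparison results in Section 5. The Appendix gives examples of admissible Hamiltonians and shows that the lower bound cannot be dropped.

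## 2. Assumptions and statements of the results

### 2.1. Assumptions for the Hamilton–Jacobi equation

Let $1<q<2$, $f\in L^1(Q_T)$ and $u_0\in L^1(\mathbb T^N)$. We consider
$$u_t-\Delta u+H(t,x,\nabla u)=f\ \text{ in }Q_T,\qquad u(0)=u_0 .\tag{2.1}$$
Here $H$ is a Carathéodory function. We assume that there are $c_0\ge0$ and $c_1,c_2>0$ such that
$$H(t,x,\xi)\ge c_1|\xi|^q-c_0,\tag{2.2}$$
$$H(t,x,\eta)-\lambda H(t,x,\xi)\le c_2(1-\lambda)^{1-q}|\eta-\lambda\xi|^q+c_0(1-\lambda)\tag{2.3}$$
for a.e. $(t,x)$, all $\xi,\eta\in\mathbb R^N$ and all $\lambda\in[0,1)$. Taking $\lambda=0$ gives $H\le c_2|\xi|^q+c_0$.

Condition (2.3) is modelled on a hypothesis of [LM]. It holds for every convex $H$ with this upper bound. It also holds for nonconvex Hamiltonians such as $|\xi|^qh(\xi/|\xi|)$, with $h>0$ of class $C^1$ (see the Appendix).

**Definition 2.1.** A function $u\in L^1(0,T;W^{1,1}(\mathbb T^N))$ with $\nabla u\in L^q(Q_T)$ is a *weak subsolution* of (2.1) if
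$$\iint_{Q_T}\big[-u\varphi_t+\nabla u\cdot\nabla\varphi+H(t,x,\nabla u)\varphi\big]\le\iint_{Q_T}f\varphi+\int_{\mathbb T^N}u_0\varphi(0)$$
for every $0\le\varphi\in C_c^\infty([0,T)\times\mathbb T^N)$. A *weak supersolution* satisfies the opposite inequality, and a *weak solution* satisfies both.

**Theorem 2.2.** *Assume (2.2)–(2.3). Let $u$ be a weak subsolution and $v$ a weak supersolution, with the same $f\in L^1(Q_T)$ and with initial data $u_0\le v_0$ in $L^1(\mathbb T^N)$. If $f$, $v_0$ and $v$ are bounded from below, then $u\le v$ a.e. in $Q_T$.*

**Corollary 2.3.** *Assume (2.2)–(2.3), and let $f$ and $u_0$ be integrable and bounded from below. Then (2.1) has exactly one weak solution $u$ that is bounded from below. If $(f_n,u_{0,n})\to(f,u_0)$ in $L^1\times L^1$ with a common lower bound, the corresponding solutions satisfy $u_n\to u$ in $C([0,T];L^1)$ and $\nabla u_n\to\nabla u$ in $L^q(Q_T)$.*

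The constant lower bound can be replaced by an unbounded barrier.

**Theorem 2.4.** *The conclusion of Theorem 2.2 still holds if the lower bounds are replaced by $v\ge-W$ and $v_0\ge-W_0$. Here $W$ is any weak solution of $W_t-\Delta W=g$, $W(0)=W_0$, with $\nabla W\in L^q$, $g$ and $W_0$ in $L^1$, and*
$$g\ge f^-+3c_0+3(c_1+2c_2)|\nabla W|^q .$$

**Remark 2.5.** The barrier $W$ solves a problem with a repulsive gradient term, the kind for which [Ma] and [LM] need (1.2). Theorem 2.4 shows that such a restriction concerns only the negative parts of the data and of the supersolution.

**Remark 2.6.** We treat the Laplacian in the periodic setting. Lateral boundary conditions, measurable diffusion matrices and the $p$-Laplacian, which [LM] allows, are not covered here.

### 2.2. Assumptions for the Fokker–Planck equation

Let $X$ be $\mathbb R^N$ or $\mathbb T^N$, and let $I\Subset J$ be bounded open intervals. We consider nonnegative distributional solutions $m\in L^1(J\times X)$ of
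$$m_t-\Delta m=\operatorname{div}(mb)+cm\quad\text{in }J\times X.\tag{2.4}$$
The coefficients $b$ and $c$ are only assumed measurable, with the integrability against $m$ that appears below.

**Theorem 2.7.** *Let $1<p<\infty$, and let $r>1$ with $r\ge p/2$. If $m(|b|^p+|c|^r)\in L^1(J\times X)$, then $m^{1/p}\in L^p(I;W^{1,p}(X))$ and*
$$\iint_{I\times X}\Big|\frac{\nabla m}{m}\Big|^pm\le C\iint_{J\times X}\big(1+|b|^p+|c|^r\big)\,m,\tag{2.5}$$
*where $C=C(N,p,r,I,J)$ and the integrand on the left is zero on $\{m=0\}$.*

By reversing time, the same holds with $-m_t$ in place of $m_t$.

**Corollary 2.8.** *Inequality (1.3) holds for every $1<p<\infty$ and every solution $0\le m\in L^1(\mathbb R^N)$ with $m|b|^p\in L^1(\mathbb R^N)$.*

## 3. Notation and basic tools

We set $\mathcal L=\partial_t-\Delta$ and $\mathcal L^*=-\partial_t-\Delta$. We write "$\mathcal Lu\le g$, $u(0)\le u_0$" for the inequality of Definition 2.1 with $H=0$ and $f=g$. In that case, at every Lebesgue point $\tau\in(0,T)$ of $t\mapsto u(t)\in L^1$,
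$$\int u(\tau)\varphi(\tau)+\iint_{Q_\tau}u\,\mathcal L^*\varphi\le\iint_{Q_\tau}g\varphi+\int u_0\varphi(0)\tag{3.1}$$
for all smooth $\varphi\ge0$.

**Lemma 3.1.** *Suppose that $\mathcal Lu\le g\in L^1$ and $u(0)\le u_0$. If $\Psi\in C^2(\mathbb R)$ is convex, nondecreasing and Lipschitz, then on every $Q_\tau$ with $\tau<T$,*
$$\mathcal L\Psi(u)\le\Psi'(u)g-\Psi''(u)|\nabla u|^2,\qquad\Psi(u)(0)\le\Psi(u_0).$$
*Moreover $\mathcal L(u-k)_+\le g\chi_{\{u>k\}}$, with initial datum $(u_0-k)_+$. The symmetric statements hold for supersolutions, with concave $\Psi$ and with $\min\{u,k\}$.*

*Proof.* Mollify in $x$. For each $x$, the function $u_\varepsilon(t,x)-\int_0^t(\Delta u_\varepsilon+g_\varepsilon)\,ds$ is essentially nonincreasing in $t$ and is at most $u_{0,\varepsilon}(x)$. The chain rule then gives the claim for $u_\varepsilon$. Let $\varepsilon\to0$, using Fatou's lemma for the term containing $\Psi''$. For $(u-k)_+$, drop that term and let $\Psi'$ increase to $\chi_{(k,\infty)}$. ∎

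We use Jensen's inequality in the following form. Let $\varrho$ be a probability kernel, and put $\tilde m=\varrho*m$ and $\tilde b=\varrho*(mb)/\tilde m$. Then
$$\tilde m\,\Phi(\tilde b)\le\varrho*\big(m\,\Phi(b)\big)\qquad\text{for every convex }\Phi\ge0 .\tag{3.2}$$

Functions on a torus are identified with periodic functions. They are convolved with kernels on $\mathbb R^{N+1}$ and integrated over one period. For $z=(t,x)$ we put $\|z\|=|t|+|x|$, and we define
$$\kappa(z)=c_Ne^{-\|z\|},\qquad\iint\kappa=1,\qquad\kappa_\lambda(t,x)=\lambda^{N+2}\kappa(\lambda^2t,\lambda x).$$
If $0\le m\in L^1$ and $m\not\equiv0$, then $w=\kappa*m$ is positive and satisfies
$$w(z+z')\le e^{\|z'\|}w(z).\tag{3.3}$$
Hence $|\mathcal G|*w\le w\iint|\mathcal G|e^{\|z\|}$ for every kernel $\mathcal G$.

Let $P$ be the heat kernel, extended by zero for $t\le0$. We need two parametrices for $\mathcal L$. For the first, take $\zeta\in C_c^\infty(\mathbb R^{N+1})$ equal to $1$ near the origin, and put $G_0=\zeta P$. Then $\mathcal LG_0=\delta_0-\Gamma_0$ with $\Gamma_0\in C_c^\infty$. For a pair $\Xi=(F,g)$, set
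$$\mathcal T\Xi=\nabla\operatorname{div}(G_0*F)+\nabla G_0*g .$$

**Lemma 3.2.** *Let $X$ be $\mathbb R^N$ or a torus of period at least $1$. Let $w$ satisfy (3.3), let $1<j<\infty$, and let $\Xi\in L^1\cap L^\infty(\mathbb R\times X)$. Then*
$$\iint w\,\chi_{\{|\mathcal T\Xi|>w\}}\le C(N,j)\min\Big\{\iint|\Xi|,\ \iint|\Xi|^jw^{1-j}\Big\}.$$

*Proof.* The parabolic singular integral $F\mapsto\nabla^2P*F$ is bounded on $L^j(\mathbb R^{N+1})$ and is of weak type $(1,1)$ [FR]. Its kernel differs from $\nabla^2G_0$ by a locally bounded function, and $\nabla G_0$ is integrable. On a unit cube $Q$, $\mathcal T\Xi$ depends only on the values of $\Xi$ in a concentric cube $Q^*$ of fixed size. Thus $\mathcal T$ maps $L^j(Q^*)$ into $L^j(Q)$ and $L^1(Q^*)$ into $L^{1,\infty}(Q)$. By (3.3), $w$ is comparable to a constant on $Q^*$. This gives both estimates on $Q$, and we sum over the cubes. ∎

For the second parametrix, let $\gamma(t)=c\exp\big(-\frac1{t-1}-\frac1{2-t}\big)$ on $(1,2)$ and $\gamma=0$ elsewhere, normalized by $\int\gamma=1$. Put
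$$G=P\int_t^\infty\gamma,\qquad\Gamma=\gamma P\ge0 .$$
Then $\mathcal LG=\delta_0-\Gamma$ and $\iint(G+|\nabla G|)e^{\|z\|}<\infty$.

**Lemma 3.3.** *For every integer $j\ge1$ and every $M\ge2$,*
$$|\kappa_M*\Gamma-\Gamma|\le\tfrac16\Gamma+C(N,j)M^{-j}\kappa .$$

*Proof.* The function $\Gamma^{1/j}$ is smooth, has compact support in time and has Gaussian decay in space. Its first derivatives are therefore bounded by $C\kappa^{1/j}$, so
$$|\Gamma^{1/j}(z-z')-\Gamma^{1/j}(z)|\le C\|z'\|e^{\|z'\|/j}\kappa(z)^{1/j}.$$
For $\alpha,\beta\ge0$ we have $|\alpha^j-\beta^j|\le\frac16\beta^j+C|\alpha-\beta|^j$. Hence
$$|\Gamma(z-z')-\Gamma(z)|\le\tfrac16\Gamma(z)+C\|z'\|^je^{\|z'\|}\kappa(z).$$
Now integrate against $\kappa_M(z')\,dz'$. ∎

## 4. Proofs for the Fokker–Planck equation

*Proof of Theorem 2.7.* Fix an integer $j>\max\{p,r\}$.

**Step 1: reductions.** Take $\phi\in C_c^\infty(J)$ with $0\le\phi\le1$ and $\phi=1$ on $I$. Replace $m$ by $\phi^jm$ and $c$ by $c+j\phi'/\phi$. Since $\phi^j|\phi'/\phi|^r$ is bounded, it is enough to prove (2.5) with $I=J=\mathbb R$ for solutions $m\in L^1(\mathbb R\times X)$.

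Next, convolve $m$, $mb$ and $mc$ with a Gaussian in $(t,x)$. By (3.2), the right-hand side of (2.5) does not increase. The estimate for the regularized densities $m_\varepsilon$ bounds $m_\varepsilon^{1/p}$ in $L^p(\mathbb R;W^{1,p})$, and $m_\varepsilon^{1/p}\to m^{1/p}$ in $L^p$. We may therefore assume that $m$ is smooth and positive and that $m$, $mb$, $mc$ belong to $L^1\cap L^\infty$.

For $\lambda\ge1$ put $w_\lambda=\kappa_\lambda*m$. With $\omega(y)=\min\{y,y^j\}$, define
$$\mathcal O(\lambda)=\iint\Big(|m-w_\lambda|-\tfrac12w_\lambda\Big)_+,\qquad\mathcal D(\lambda)=\iint m\Big[\omega\Big(\frac{|b|}\lambda\Big)+\omega\Big(\frac{|c|}{\lambda^2}\Big)\Big].$$
The quantity $\mathcal O(\lambda)$ measures how far $m$ is from being comparable to its average at scale $1/\lambda$. Note that $\mathcal O(\lambda)\le2\iint m$.

We shall prove that, for all large $M$ and all $\lambda\ge1$,
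$$\mathcal O(M\lambda)\le CM^{-j}\mathcal O(\lambda)+C_M\mathcal D(\lambda),\tag{4.1}$$
$$\iint m\,\chi_{\{|\nabla m|>C_1\lambda m\}}\le C\big(\mathcal O(\lambda)+\mathcal D(\lambda)\big),\tag{4.2}$$
where $C$ and $C_1$ depend only on $N$ and $j$. The function $m(t/\lambda^2,x/\lambda)$ solves (2.4) with coefficients $b/\lambda$ and $c/\lambda^2$. This dilation multiplies all the integrals by the same factor and enlarges the period. So we may take $\lambda=1$.

Write $w=w_1$ and $B=\{|m-w|>\frac34w\}$. From the definition of $\mathcal O$,
$$\tfrac14w\le m\le2w\ \text{ outside }B,\qquad\iint_B(m+w)\le11\,\mathcal O(1).\tag{4.3}$$

**Step 2: proof of (4.1).** Since $\mathcal LG=\delta_0-\Gamma$, we have
$$m=m^\sharp+E,\qquad m^\sharp=\Gamma*m,\qquad E=\operatorname{div}\big(G*(mb)\big)+G*(mc).$$
Put $\delta=M^{-j}$. Let $E_1$ be obtained from $E$ by replacing $mb$ and $mc$ with
$$mb\,\chi_{B^c\cap\{|b|\le\delta\}}\qquad\text{and}\qquad mc\,\chi_{B^c\cap\{|c|\le\delta\}},$$
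and let $E_2=E-E_1$. We use (3.3), (4.3) and the inequality $y\chi_{\{y>\delta\}}\le\delta^{1-j}\omega(y)$ to obtain
$$|E_1|\le C\delta w,\qquad\iint|E_2|\le C\delta\,\mathcal O(1)+C_M\mathcal D(1).\tag{4.4}$$

By Lemma 3.3, $|\kappa_M*m^\sharp-m^\sharp|\le\frac16m^\sharp+C\delta w$. Also $\kappa_M*w\le Cw$ for $M\ge2$. Setting $R=|E_2|+\kappa_M*|E_2|$, we get
$$|m-w_M|\le|m^\sharp-\kappa_M*m^\sharp|+|E|+\kappa_M*|E|\le\tfrac16m^\sharp+C\delta w+R .$$
Since $m^\sharp\le m+C\delta w+R$, it follows that
$$|m-w_M|\le\tfrac16m+C\delta w+2R .$$
If $M$ is large, (4.3) gives $C\delta w\le\frac16m$ outside $B$. Therefore
$$|m-w_M|\le\tfrac13m+C\delta w\chi_B+2R .$$
Inserting $m\le w_M+|m-w_M|$ yields
$$|m-w_M|\le\tfrac12w_M+C\delta w\chi_B+3R .$$
Now (4.1) follows from (4.3) and (4.4).

**Step 3: proof of (4.2).** The first parametrix gives
$$\nabla m=\nabla\Gamma_0*m+\mathcal T(mb,mc),\qquad|\nabla\Gamma_0*m|\le C_0w .$$
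Split $(mb,mc)=\Xi_1+\Xi_2$, where
$$\Xi_1=m\chi_{B^c}\big(b\chi_{\{|b|\le1\}},\ c\chi_{\{|c|\le1\}}\big).$$
By (4.3),
$$\iint|\Xi_1|^jw^{1-j}\le C\mathcal D(1),\qquad\iint|\Xi_2|\le C\big(\mathcal O(1)+\mathcal D(1)\big).$$
Applying Lemma 3.2 to $\Xi_1$ and to $\Xi_2$ gives
$$\iint w\,\chi_{\{|\nabla m|>(C_0+2)w\}}\le C\big(\mathcal O(1)+\mathcal D(1)\big).$$
Outside $B$ we have $m\le2w$, and $|\nabla m|>4(C_0+2)m$ implies $|\nabla m|>(C_0+2)w$. The contribution of $B$ is bounded by (4.3). This proves (4.2) with $C_1=4(C_0+2)$.

**Step 4: integration in $\lambda$.** Let $\mathcal E=\iint(1+|b|^p+|c|^r)m$. Since $1<p<j$,
$$\int_0^\infty\lambda^{p-1}\omega(|b|/\lambda)\,d\lambda=C|b|^p .$$
If $p>2$, the corresponding integral of $\omega(|c|/\lambda^2)$ equals $C|c|^{p/2}$. If $p\le2$, we use $\omega(y)\le y^r$ and $2r>p$ to bound the integral over $(1,\infty)$ by $C|c|^r$. In both cases
$$\int_1^\infty\lambda^{p-1}\mathcal D(\lambda)\,d\lambda\le C\mathcal E .$$

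For $\Lambda>1$, the integral $Y(\Lambda)=\int_1^\Lambda\lambda^{p-1}\mathcal O(\lambda)\,d\lambda$ is finite. By (4.1),
$$Y(\Lambda)\le Y(M)+M^p\int_1^{\Lambda}\lambda^{p-1}\mathcal O(M\lambda)\,d\lambda\le CM^{p-j}Y(\Lambda)+C_M\mathcal E .$$
Fix $M$ so large that $CM^{p-j}\le\frac12$. Then $Y(\Lambda)\le C\mathcal E$ for every $\Lambda$. Finally, (4.2) gives
$$\iint\Big|\frac{\nabla m}m\Big|^pm\le C_1^p\iint m+pC_1^p\int_1^\infty\lambda^{p-1}\iint m\,\chi_{\{|\nabla m|>C_1\lambda m\}}\,d\lambda\le C\mathcal E .\qquad∎$$

*Proof of Corollary 2.8.* Apply Theorem 2.7 to the stationary solution $m(Rx)$, whose drift is $Rb(Rx)$. This gives
$$\int|\nabla m/m|^pm\le C\int(R^{-p}+|b|^p)m .$$
Let $R\to\infty$. ∎

## 5. Proofs for the Hamilton–Jacobi equation

Throughout this section $p=q'>2$. We first compare sub- and supersolutions up to a multiplicative constant.

**Proposition 5.1.** *Let $f\ge0$ and $u_0\ge0$ be integrable, and let $a,A>0$. Suppose that $v\ge0$ and that, in the sense of Definition 2.1,*
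$$\mathcal Lu+a|\nabla u|^q\le f,\quad u(0)\le u_0,\qquad\mathcal Lv+A|\nabla v|^q\ge f,\quad v(0)\ge u_0 .$$
*Then $u\le C(q,a,A)\,v$ a.e. in $Q_T$.*

By Lemma 3.1 we may replace $u$ by $u_+$, so we assume $u\ge0$. Fix a common Lebesgue point $\tau$ of $u$ and $v$, and a smooth function $\varphi>0$ on $\mathbb T^N$.

We call $(m,b)$ *admissible* if $0\le m\in C([0,\tau];L^1)$,
$$\mathcal L^*m=\operatorname{div}(mb)\ \text{ in }Q_\tau,\qquad m(\tau)=\varphi,$$
and the cost
$$\mathcal J(m,b)=\iint_{Q_\tau}m\,(f+|b|^p)+\int m(0)u_0$$
is finite. The next two lemmas give $\int u(\tau)\varphi\le C\int v(\tau)\varphi$. Since $\varphi$ is arbitrary and almost every $\tau$ is allowed, they prove the proposition.

**Lemma 5.2.** *There is an admissible pair with $\mathcal J(m,b)\le C(q,A)\int v(\tau)\varphi$.*

*Proof.* Let $v_k=\min\{v,k\}$ and $z_k=k(1-e^{-v_k/k})$. Then $z_k\le v$ and $e^{-1}\le e^{-v_k/k}\le1$. Two applications of Lemma 3.1 give
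$$\mathcal Lz_k\ge e^{-v_k/k}\Big(f\chi_{\{v<k\}}-A|\nabla v_k|^q+\frac1k|\nabla v_k|^2\Big),\qquad z_k(0)\ge e^{-1}\min\{u_0,k\}.$$
Where $|\nabla v_k|^{2-q}>Ak$, the quadratic term dominates $A|\nabla v_k|^q$. So the bounded vector field
$$\beta_k=(A+1)|\nabla v_k|^{q-2}\nabla v_k\,\chi_{\{|\nabla v_k|^{2-q}\le Ak\}}$$
satisfies
$$\mathcal Lz_k+\beta_k\cdot\nabla z_k\ge e^{-1}\big(f\chi_{\{v<k\}}+(A+1)^{-p}|\beta_k|^p\big).\tag{5.1}$$

Approximate $\beta_k$ a.e. by smooth fields $b$ with $|b|\le\|\beta_k\|_\infty$. The solutions of $\mathcal L^*m=\operatorname{div}(mb)$, $m(\tau)=\varphi$, are smooth and positive. By Duhamel's formula they are bounded uniformly in the approximation, for fixed $k$. Use them as test functions in (5.1). The error terms
$$\iint m\,|b-\beta_k||\nabla z_k|\qquad\text{and}\qquad\iint m\,\big||b|^p-|\beta_k|^p\big|$$
tend to zero by dominated convergence. We thus obtain smooth pairs $(m_k,b_k)$ with
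$$\iint_{Q_\tau}m_k\big(f\chi_{\{v<k\}}+|b_k|^p\big)+\int m_k(0)\min\{u_0,k\}\le C\int v(\tau)\varphi+\frac1k .\tag{5.2}$$

Mass is conserved, so Hölder's inequality shows that $m_kb_k$ is bounded in $L^p(0,\tau;L^1)$. The operator $\nabla e^{t\Delta}$ maps $L^1$ into $W^{s,1}$ with norm at most $Ct^{-(1+s)/2}$. Since $p>2$, this bound belongs to $L^{p'}(0,\tau)$ for small $s>0$. Hence $m_k$ is bounded in $L^\infty(0,\tau;W^{s,1})$. Moreover $\partial_tm_k$ is bounded in $L^p(0,\tau;W^{-2,1})$.

By the Aubin–Lions–Simon lemma [S], a subsequence converges to some $m$ in $C([0,\tau];L^1)$. We may also assume that $m_k^{1/p}b_k\rightharpoonup\xi$ in $L^p$. Then $m_kb_k\rightharpoonup m^{1/p'}\xi$ in $L^1$. Write this limit as $mb$, so that $\iint m|b|^p\le\iint|\xi|^p$. Weak lower semicontinuity and Fatou's lemma, applied to (5.2), complete the proof. ∎

**Lemma 5.3.** *Every admissible pair satisfies $\int u(\tau)\varphi\le C(q,a)\,\mathcal J(m,b)$.*

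*Proof.* **Step 1: regularization.** Extend the pair to $(-2,\tau+2)$. For $t>\tau$ take $m=\varphi$ and $b=-\nabla\varphi/\varphi$. For $t<0$ take $b=0$ and continue $m$ by the heat flow in reversed time. Theorem 2.7 gives
$$m\,|\nabla m/m|^p\in L^1\big((-\tfrac32,\tau+\tfrac32)\times\mathbb T^N\big).\tag{5.3}$$

Let $\varrho_\varepsilon$ be a mollifier that is supported in $|t|<\varepsilon$ and Gaussian in space. Put
$$m_n=\varrho_{\varepsilon_n}*m,\qquad b_n=\frac{\varrho_{\varepsilon_n}*(mb)}{m_n},\qquad S_n(y)=\frac{ny}{n+y}.$$
On $\mathcal Q=(-1,\tau+1)\times\mathbb T^N$ the pair $(m_n,b_n)$ is smooth, $m_n>0$, and $\mathcal L^*m_n=\operatorname{div}(m_nb_n)$. Each $S_n$ is bounded and continuous, and $S_n(y)\le y$. We can therefore choose $\varepsilon_n\to0$ so that
$$\iint_{Q_\tau}S_n(m_n)f+\int S_n(m_n(0))u_0\le\iint_{Q_\tau}mf+\int m(0)u_0+\frac1n .\tag{5.4}$$

Define
$$\Lambda_n=m_n\big(1+|b_n|^p+|\nabla m_n/m_n|^p\big).$$
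By (3.2) and (5.3), $\Lambda_n$ is bounded in $L^1(\mathcal Q)$. Applying (3.2) with $\Phi(\cdot)=(|\cdot|-K)_+^p$ and then letting $K\to\infty$ gives the implication
$$0\le\eta_n\le1,\quad\iint_{\mathcal Q}\eta_nm_n\to0\qquad\Longrightarrow\qquad\iint_{\mathcal Q}\eta_n\Lambda_n\to0 .\tag{5.5}$$
Since $m_n\to m$ in $L^1(\mathcal Q)$, this applies to $\theta_n=m_n/(n+m_n)$. Thus
$$\iint_{\mathcal Q}\theta_n\Lambda_n\to0.\tag{5.6}$$

**Step 2: the Doob transform.** Let $V_n=\theta_n|b_n|^2$, and let $h_n$ solve
$$\mathcal Lh_n+b_n\cdot\nabla h_n+V_nh_n=0\ \text{ in }\mathcal Q,\qquad h_n(-1)=1 .$$
By the maximum principle, $0<h_n\le1$. We claim that
$$\sup_t\int m_n(1-h_n)\to0,\qquad\iint_{Q_\tau}m_n|\nabla h_n|^p\to0 .\tag{5.7}$$

Put $\tilde b_n=-b_n-2\nabla m_n/m_n$. A direct computation gives
$$\mathcal Lm_n=\operatorname{div}(m_n\tilde b_n),\qquad\mathcal L(m_nh_n)=\operatorname{div}(m_nh_n\tilde b_n)-V_nm_nh_n .$$
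Integrating these equations and using $p>2$, we find
$$\int m_n(1-h_n)(t)\le\iint_{\mathcal Q}V_nm_n\le\iint_{\mathcal Q}\theta_n\Lambda_n .$$
By (5.6), this proves the first limit in (5.7). Then (5.5) gives $\iint_{\mathcal Q}(1-h_n)\Lambda_n\to0$.

For $0<\delta<1$, the function $\rho=m_n(1+\delta-h_n)$ solves
$$\mathcal L\rho=\operatorname{div}(\rho\tilde b_n)+c\rho,\qquad c=\frac{V_nh_n}{1+\delta-h_n},\qquad\rho\,c^{p/2}\le\delta^{1-p/2}\theta_n\Lambda_n .$$
Moreover,
$$m_n|\nabla h_n|^p\le2^{p-1}\rho\,\Big|\frac{\nabla\rho}\rho-\frac{\nabla m_n}{m_n}\Big|^p .$$
A second application of Theorem 2.7, now to $\rho$ and with $r=p/2$, gives
$$\iint_{Q_\tau}m_n|\nabla h_n|^p\le C\iint_{\mathcal Q}(1+\delta-h_n)\Lambda_n+C\delta^{1-p/2}\iint_{\mathcal Q}\theta_n\Lambda_n .$$
Let $n\to\infty$ and then $\delta\to0$. This proves the second limit in (5.7).

**Step 3: the test function.** Set
$$\mu_n=S_n(m_n)h_n^p,\qquad Z_n=\frac{\nabla h_n}{h_n},\qquad F_n=\mu_n\big[(1-\theta_n)b_n-2pZ_n\big].$$
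We claim that
$$\mathcal L^*\mu_n\ge\operatorname{div}F_n .\tag{5.8}$$
In this computation we drop the index $n$ and write $S=S_n(m_n)$. We have $mS'=(1-\theta)S$ and $-m^2S''=2\theta(1-\theta)S$. Therefore
$$\mathcal L^*S=\operatorname{div}(S'mb)-S''\big(|\nabla m|^2+mb\cdot\nabla m\big)\ge\operatorname{div}\big((1-\theta)Sb\big)-\tfrac12\theta S|b|^2 .$$
The function $g=h^p$ satisfies
$$-g_t+\Delta g-b\cdot\nabla g=g\big[pV+p(p-1)|Z|^2\big].$$
Now use the identity
$$\mathcal L^*(Sg)=g\,\mathcal L^*S+S(-g_t+\Delta g)-2\operatorname{div}(S\nabla g).$$
Together with $V=\theta|b|^2$, it gives
$$\mathcal L^*\mu-\operatorname{div}F\ge\mu\Big[\big(p-\tfrac12\big)\theta|b|^2+p(p-1)|Z|^2+p\,\theta\,b\cdot Z\Big].$$
The bracket is nonnegative, since $p>2$ and $\theta|b||Z|\le|Z|^2+\frac14\theta|b|^2$. This proves (5.8).

**Step 4: conclusion.** Take $\mu_n$ as test function in (3.1). Since $u\ge0$, inequality (5.8) gives
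$$\int u(\tau)\mu_n(\tau)\le\iint_{Q_\tau}\mu_nf+\int\mu_n(0)u_0+\iint_{Q_\tau}\big(F_n\cdot\nabla u-a\mu_n|\nabla u|^q\big).$$
By Young's inequality, the last integrand is at most
$$C(q,a)\,\mu_n\big(|b_n|^p+|Z_n|^p\big)\le C(q,a)\,m_n\big(|b_n|^p+|\nabla h_n|^p\big).$$
By (3.2), (5.4) and (5.7), the upper limit of the right-hand side is therefore at most $C(q,a)\mathcal J(m,b)$.

On the other hand, $m_n(\tau)\to\varphi$ in $L^1$ and
$$0\le m_n-\mu_n\le m_n\theta_n+p\,m_n(1-h_n).$$
Hence $\mu_n(\tau)\to\varphi$ in $L^1$, by (5.7). Fatou's lemma on the left-hand side concludes the proof. ∎

We now remove the multiplicative constant.

*Proof of Theorems 2.2 and 2.4.* Theorem 2.2 is the case $W=K(1+t)$ of Theorem 2.4, with $K$ large. So we prove Theorem 2.4. Since $u_0\le v_0$, we may take $u_0=v_0$.

Replace $u$, $v$, $v_0$, $f$ and $H$ by
$$u+W,\qquad v+W,\qquad v_0+W_0,\qquad f+g,\qquad H(t,x,\xi-\nabla W).$$
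The new Hamiltonian satisfies (2.2)–(2.3) with constants $c_1/2$ and $2c_2$, and with $c_0$ replaced by the integrable function
$$\ell=c_0+(c_1+2c_2)|\nabla W|^q .$$
The new functions satisfy $v\ge0$, $v_0\ge0$ and $f\ge3\ell$. Put $f_1=f-\ell\ge0$, so that $f+\ell\le2f_1$. By (2.2), for some $a>0$,
$$\mathcal L(u/2)+a|\nabla(u/2)|^q\le f_1,\qquad(u/2)(0)\le v_0 .$$

Suppose that $\lambda u\le v$ for some $\lambda\in[0,1)$; this is true for $\lambda=0$. Then
$$y=\frac{v-\lambda u}{1-\lambda}$$
is nonnegative. Subtracting the two weak inequalities and using (2.3), we obtain
$$\mathcal Ly+2c_2|\nabla y|^q\ge f_1,\qquad y(0)\ge v_0 .$$
Proposition 5.1 gives $u\le C_*y$, with $C_*>1$ independent of $\lambda$. Equivalently,
$$\Big(\lambda+\frac{1-\lambda}{C_*}\Big)u\le v .$$
Starting from $\lambda=0$ and iterating, we get $\big(1-(1-1/C_*)^n\big)u\le v$ for every $n$. Hence $u\le v$. ∎

*Proof of Corollary 2.3.* Uniqueness follows from Theorem 2.2. Existence and stability follow from one standard compactness argument, applied to solutions of
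$$\mathcal Lu_n+H_n(t,x,\nabla u_n)=f_n,\qquad u_n(0)=u_{0,n}.$$

For existence, take $H_n=\min\{H,n\}$, $f_n=\min\{f,n\}$ and $u_{0,n}=\min\{u_0,n\}$. Schauder's theorem provides $u_n$. Since $H_n\le c_0+C_n|\xi|$, the weak maximum principle gives $u_n\ge-K(1+t)$, with $K$ independent of $n$. For stability, take $H_n=H$; the same lower bound then follows from Theorem 2.2.

In both cases $H_n\ge-c_0$. Integrating the equation shows that $u_n$ is bounded in $L^\infty(0,T;L^1)$ and that $H_n(t,x,\nabla u_n)$ is bounded in $L^1$. Lemma 3.1 then gives, for $k>0$,
$$\iint_{\{u_n>k\}}(H_n+c_0)\le\iint_{\{u_n>k\}}(f_n+c_0)+\int(u_{0,n}-k)_+,\qquad\iint_{\{u_n\le k\}}|\nabla u_n|^2\le C_k .$$
The right-hand side of the first inequality tends to zero as $k\to\infty$, uniformly in $n$. Since $q<2$, it follows that $H_n(t,x,\nabla u_n)$ is equi-integrable.

By Duhamel's formula, $u_n$ is relatively compact in $L^1(0,T;W^{1,1})$. Along a subsequence, therefore, $\nabla u_n\to\nabla u$ a.e., and Vitali's theorem gives
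$$H_n(t,x,\nabla u_n)\to H(t,x,\nabla u)\quad\text{in }L^1(Q_T).$$
Thus $u_n\to u$ in $C([0,T];L^1)$, $\nabla u\in L^q$ by (2.2), and $u$ is a weak solution bounded from below. When $H_n=H$, (2.2) also gives $\nabla u_n\to\nabla u$ in $L^q$. By uniqueness, the whole sequence converges. ∎

## Appendix

**Hamiltonians satisfying (2.3).** We omit the variables $(t,x)$. If $H$ is convex and $H\le c_2|\xi|^q+c_0$, then (2.3) follows from
$$H(\eta)\le\lambda H(\xi)+(1-\lambda)H\Big(\frac{\eta-\lambda\xi}{1-\lambda}\Big).$$

Suppose instead that $H$ is $C^1$ in $\xi$ and that, for some $c>0$,
$$|H(0)|\le C,\qquad|H_\xi|\le C(1+|\xi|)^{q-1},\qquad H_\xi\cdot\xi-H\ge c|\xi|^q-C .$$
Integrating the derivative of $s\mapsto H(s\xi)/s$ over $(\lambda,1)$ gives
$$H(\lambda\xi)-\lambda H(\xi)\le(1-\lambda)\big(C-c|\lambda\xi|^q\big).$$
By Young's inequality,
$$H(\eta)-H(\lambda\xi)\le(1-\lambda)\big(c|\lambda\xi|^q+C\big)+C(1-\lambda)^{1-q}|\eta-\lambda\xi|^q .$$
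Adding the two inequalities gives (2.3). This covers every positive $q$-homogeneous $C^1$ Hamiltonian, convex or not.

**The lower bound on the supersolution cannot be dropped.** We adapt the example in the Appendix of [LM]. Let $N\ge2$ and $\frac{N+2}{N+1}<q<2$, so that $q'<N+2$. By [BSW, Section 3], there is a positive profile $\Phi$, with $\Phi$ and $\Phi'$ of Gaussian decay, such that
$$U(t,x)=t^{-(q'-2)/2}\,\Phi(|x|/\sqrt t)$$
solves $\mathcal LU=|\nabla U|^q$ for $t>0$. We have
$$\|U(t)\|_{L^1}=Ct^{(N+2-q')/2}\to0\ \text{ as }t\to0,\qquad\nabla U\in L^q((0,T)\times\mathbb R^N).$$

Let $\zeta(x)$ be a cutoff with small support, equal to $1$ near the origin. Then $v=-\zeta U$ is a weak solution of (1.1) with $u_0=0$ and a bounded right-hand side $f$. It is unbounded from below. Corollary 2.3 provides a solution $u$ with the same data that is bounded from below. So $u\le v$ fails.
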